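\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\def\g{\prec}
\def\DD{\Delta}
\def\t{\otimes}
\def\HH{{\mathcal{H}}}
\def\Prim{\mathrm{Prim}\,}
\def\id{\mathrm{id}}

\begin{document}

\title{A short proof of the structure theorem for quasi-shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-shuffle, commutative tridendriform algebra, generalized bialgebra, Cartier-Milnor-Moore, Poincar\'e-Birkhoff-Witt}

\begin{abstract}
Loday showed that the quasi-shuffle algebra $T^q(R)$ is the enveloping commutative tridendriform (CTD) algebra of the commutative algebra $R$, free when $R$ is free, and that in characteristic zero every connected CTD-bialgebra is of this form. We give a short self-contained proof, valid over any field. The universal property is a two-line induction, and it implies the compatibility with the coproduct. The structure theorem is a comparison of leading terms, which needs no operad, no projector onto the primitive part and no antipode.
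\end{abstract}

\maketitle

\section*{Introduction}

Two elements $a,b$ of a commutative algebra $R$ have as quasi-shuffle product
$$a*b=a\t b+b\t a+a\cdot b .$$
Calling these terms $a\g b$, $b\g a$ and $a\cdot b$ leads to the \emph{CTD-algebras} of Loday \cite{Lod}. These are the vector spaces with a commutative associative product $\cdot$ and a second bilinear operation $\g$ such that
\begin{align}
(x\g y)\g z&=x\g (y*z),\label{r1}\\
(x\cdot y)\g z&=x\cdot (y\g z),\label{r2}
\end{align}
where
\begin{equation}\label{split}
x*y=x\g y+y\g x+x\cdot y .
\end{equation}

The main result of \cite{Lod} has two parts. First, the quasi-shuffle algebra $T^q(R)$ is the enveloping CTD-algebra of $R$, and it is a free CTD-algebra if $R$ is an algebra of polynomials without constant term (loc.~cit., Theorems 2.5 and 2.7). Second, in characteristic zero, a connected CTD-bialgebra is the enveloping algebra of its primitive part and is a cofree coalgebra (loc.~cit., Theorem 4.1). We prove both over an arbitrary field, cf.~\ref{univ} and \ref{structure}.

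In \cite{Lod} the first part comes from a normal form, a dimension count and a reduction to the free case. The second is deduced from the general theorem on triples of operads \cite{LodGB}. Foissy and Patras \cite{FP2} obtain freeness from Sch\"utzenberger's normal form \cite{Sch}, and a structure theorem from a canonical projection onto the primitive part. Such a projection is also the tool used for dendriform, tridendriform and shuffle bialgebras, cf.~\cite{R,BR,FP1}.

Our main simplification is to replace the projection by a division. Order the terms of $\DD(x)-1\t x$ by the filtration degree of their right-hand factor. By coassociativity the leading terms are of the form $p\t y$ with $p$ primitive. But $p\t y$ is the leading term for the element $p\g y$, so subtracting such elements from $x$ lowers its degree. This is Proposition \ref{division}. The first three sections derive everything else from one recursion. No proof below relies on a cited result; earlier occurrences of the ideas are recorded in \ref{remfree} and \ref{remstructure}.

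\medskip
\noindent{\bf Notation.} We work over a field $K$ of any characteristic. Commutative algebras are associative, and need not be unital. A \emph{word} of length $n$ is an element $a_1\ldots a_n:=a_1\t\cdots\t a_n$ of $T(V)=\bigoplus_{n\geq 0}V^{\t n}$, and $1$ is the empty word. The free nonunital commutative algebra on $V$ is $\bar S(V)$. We write $\DD(x)=x_{(1)}\t x_{(2)}$, the sum being understood.

\section{Quasi-shuffle algebra}

\subsection{CTD-algebras and modules}\label{modules}
In a CTD-algebra, relations \eqref{r1}--\eqref{split} give
\begin{equation}\label{seven}
\begin{split}
(x*y)*z={}&x\g(y*z)+y\g(x*z)+z\g(x*y)\\
&+(x\cdot y)\g z+(x\cdot z)\g y+(y\cdot z)\g x+x\cdot y\cdot z .
\end{split}
\end{equation}
This is symmetric in $x,y,z$, so the commutative product $*$ is associative.

As in \cite{Lod}, a \emph{unital} CTD-algebra is a space $A=K1\oplus\bar A$, where $\bar A$ is a CTD-algebra, $1$ is a unit for $*$, and
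$$x\g 1=x,\qquad 1\g x=1\cdot x=x\cdot 1=0\qquad (x\in\bar A).$$
The products $1\g 1$ and $1\cdot 1$ are left undefined. The augmentation is denoted by $\varepsilon:A\to K$. From now on CTD-algebras are unital, and their morphisms preserve $1$ and $\varepsilon$.

Relation \eqref{r1} says that $\g$ makes $\bar A$ a module over $(A,*)$, and \eqref{r2} says that the dot product is bilinear over $A$:
\begin{equation}\label{bilinear}
(s\g x)\cdot(t\g y)=(s\cdot t)\g(x*y)\qquad (s,t\in\bar A,\ x,y\in A).
\end{equation}
So a CTD-algebra is the same as an augmented commutative algebra $(A,*)$, together with a structure $(\g,\cdot)$ of commutative $A$-algebra on the vector space $\bar A$, such that \eqref{split} holds on $\bar A$.

\subsection{Definition}
Let $(R,\cdot)$ be a commutative algebra. The \emph{quasi-shuffle algebra} $T^q(R)$, cf.~\cite{NR,H,Lod}, is the space $T(R)$ with the operations defined recursively by the unit conventions, by \eqref{split} and by
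$$ax\g y=a(x*y),\qquad ax\cdot by=(a\cdot b)(x*y)\qquad (a,b\in R,\ x,y\in T(R)).$$
By induction on length, $\cdot$ and $*$ are commutative. Hence $*$ obeys the usual rule $ax*by=a(x*by)+b(ax*y)+(a\cdot b)(x*y)$.

\begin{prop}\label{isctd}
$T^q(R)$ is a CTD-algebra.
\end{prop}

\begin{proof}
For nonempty words $u=ax$, $v=by$, $w=cz$ we have
\begin{align*}
(u\g v)\g w&=a((x*v)*w), & u\g(v*w)&=a(x*(v*w)),\\
(u\cdot v)\g w&=(a\cdot b)((x*y)*w), & u\cdot(v\g w)&=(a\cdot b)(x*(y*w)),\\
(u\cdot v)\cdot w&=(a\cdot b\cdot c)((x*y)*z), & u\cdot(v\cdot w)&=(a\cdot b\cdot c)(x*(y*z)).
\end{align*}
If $*$ is associative on triples of smaller total length, then the axioms hold for $u,v,w$ in any order, so $*$ is associative on $u,v,w$ by \eqref{seven}. Associativity is trivial when one word is empty, and we conclude by induction.
\end{proof}

\section{Free and enveloping CTD-algebras}

Let $U_{CTD}$ be the left adjoint of the functor $A\mapsto(\bar A,\cdot)$ from CTD-algebras to commutative algebras, and let $CTD(V)$ be the free CTD-algebra on a vector space $V$.

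\begin{thm}\label{univ}
Let $R$ be a commutative algebra and $A$ a CTD-algebra. Every algebra morphism $f:R\to(\bar A,\cdot)$ extends to a unique CTD-morphism $F:T^q(R)\to A$, given by
\begin{equation}\label{rec}
F(1)=1,\qquad F(ax)=f(a)\g F(x).
\end{equation}
Consequently $U_{CTD}(R)\cong T^q(R)$ and $CTD(V)\cong T^q(\bar S(V))$.
\end{thm}

\begin{proof}
Since $ax=a\g x$, formula \eqref{rec} is forced. Take it as the definition of the linear map $F$. We prove $F(u*v)=F(u)*F(v)$ by induction on the total length of the words $u,v$. This is clear if one of them is empty. If $u=ax$ and $v=by$, then the inductive hypothesis, \eqref{r1} and \eqref{bilinear} give
\begin{align*}
F(u\g v)&=f(a)\g\big(F(x)*F(v)\big)=F(u)\g F(v),\\
F(u\cdot v)&=\big(f(a)\cdot f(b)\big)\g\big(F(x)*F(y)\big)=F(u)\cdot F(v).
\end{align*}
The first line also holds with $u$ and $v$ exchanged, so \eqref{split} completes the induction. The same two lines show that $F$ is a CTD-morphism.

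Finally, linear maps $V\to\bar A$ correspond to algebra morphisms $\bar S(V)\to(\bar A,\cdot)$, whence the assertion on $CTD(V)$.
\end{proof}

\subsection{Remark}\label{remfree}
Proposition \ref{isctd} and its inductive proof are in \cite{Lod}. Writing a word as $a_1\g(a_2\g(\cdots\g a_n))$ is Sch\"utzenberger's idea \cite{Sch}. It is used in \cite{Lod,FP2} as a normal form, to which arbitrary monomials are reduced. Checking \eqref{rec} directly avoids the rewriting, and treats every $R$ at once. The module reading of $\g$ is familiar for Zinbiel algebras, cf.~\cite{Ke}.

\section{CTD-bialgebras}

\subsection{Tensor product}\label{tensor}
Let $A$ and $B$ be CTD-algebras. The commutative algebra $E=(A,*)\t(B,*)$ has augmentation ideal
$$\bar E=(\bar A\t B)\oplus(1\t\bar B).$$
We use the description given in \ref{modules}. The first summand is an $E$-algebra by extension of scalars from $A$. The second is an $E$-algebra through $\varepsilon\t\id:E\to B$. Give $\bar E$ the product $E$-algebra structure. Explicitly, if $\circ$ is $\g$ or $\cdot$, and if $a,a'\in\bar A\cup\{1\}$ are not both $1$, then
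$$(a\t b)\circ(a'\t b')=(a\circ a')\t(b*b'),\qquad (1\t b)\circ(1\t b')=1\t(b\circ b').$$
Relation \eqref{split} follows from that for $a,a'$ in the first case, and from that for $b,b'$ in the second. So $A\t B$ is a CTD-algebra, functorially in $A$ and $B$. This is the structure of \cite[3.1]{Lod}, where the rule for $a=a'=1$ is credited to Ronco.

For $a\in\bar A$ put $d(a):=a\t 1+1\t a\in A\t A$. The formulas above give
\begin{equation}\label{dmult}
d(a)\cdot d(b)=d(a\cdot b).
\end{equation}
If $\DD$ is any coproduct on $A$ with counit $\varepsilon$, they also give
\begin{equation}\label{cocycle}
d(a)\g\DD(y)=(a\g y_{(1)})\t y_{(2)}+1\t(a\g y)\qquad (y\in A),
\end{equation}
because $\DD(y)$ acts on $1\t a$ through $(\varepsilon\t\id)\DD(y)=y$.

\subsection{Definition}
A \emph{CTD-bialgebra} is a CTD-algebra $\HH$ with a coassociative CTD-morphism $\DD:\HH\to\HH\t\HH$ having $\varepsilon$ as counit. Its primitive part is $\Prim\HH=\{p\mid\DD(p)=p\t1+1\t p\}$. It lies in $\ker\varepsilon$, and by \eqref{dmult} it is a commutative algebra for the dot product. One calls $\HH$ \emph{connected} if it is the union of the subspaces
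$$F_0\HH=K1,\qquad F_r\HH=\{x\mid\DD(x)-x\t1-1\t x\in F_{r-1}\HH\t F_{r-1}\HH\}.$$
The cofree connected coalgebra $T^c(V)$ is $T(V)$ with the deconcatenation coproduct $\DD(a_1\ldots a_n)=\sum_{i=0}^n a_1\ldots a_i\t a_{i+1}\ldots a_n$.

\begin{prop}\label{bialg}
{\rm (i)} Deconcatenation is the unique CTD-morphism $T^q(R)\to T^q(R)\t T^q(R)$ for which the elements of $R$ are primitive. Thus $U_{CTD}(R)$ is a CTD-bialgebra with underlying coalgebra $T^c(R)$.

{\rm (ii)} For any CTD-bialgebra $\HH$, the CTD-morphism $\Phi:T^q(\Prim\HH)\to\HH$ extending the inclusion is a morphism of CTD-bialgebras.
\end{prop}

\begin{proof}
(i) By \eqref{cocycle}, deconcatenation satisfies
$$\DD(ax)=ax_{(1)}\t x_{(2)}+1\t ax=d(a)\g\DD(x).$$
This is the recursion \eqref{rec} for $f=d$, which is an algebra morphism by \eqref{dmult}. So Theorem \ref{univ} applies.

(ii) The CTD-morphisms $\DD\Phi$ and $(\Phi\t\Phi)\DD$ agree on $\Prim\HH$, so they are equal by Theorem \ref{univ}.
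\end{proof}

\section{Structure theorem}

\subsection{Leading terms}
Let $\HH$ be a CTD-bialgebra and let $P=\Prim\HH$. Put
$$\delta(x):=\DD(x)-1\t x,\qquad \HH_{-1}:=0,\qquad \HH_r:=\delta^{-1}(\HH\t\HH_{r-1})\quad(r\geq0).$$
The spaces $\HH_r$ increase with $r$, and applying $\id\t\varepsilon$ shows that $\HH_0=K1$. Let $G_r:=\HH_r/\HH_{r-1}$, and write $[y]\in G_r$ for the class of $y\in\HH_r$. By definition
\begin{equation}\label{lead}
\DD(y)\equiv 1\t y \pmod{\HH\t\HH_{r-1}}\qquad(y\in\HH_r).
\end{equation}
For $x\in\HH_{r+1}$, the \emph{leading term} $\lambda(x)$ is the image of $\delta(x)\in\HH\t\HH_r$ in $\HH\t G_r$. Again by definition, the kernel of $\lambda:\HH_{r+1}\to\HH\t G_r$ is $\HH_r$.

\begin{prop}\label{division}
For every $r\geq0$ we have $P\g\HH_r\subset\HH_{r+1}$, and $p\t[y]\mapsto[p\g y]$ is an isomorphism $P\t G_r\cong G_{r+1}$.
\end{prop}

\begin{proof}
Let $x\in\HH_{r+1}$ and write $\delta(x)=\sum x_i\t y_i$ with $y_i\in\HH_r$. Subtracting $1\t\DD(x)$ from both sides of the coassociativity relation gives
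$$\sum\delta(x_i)\t y_i=\sum x_i\t\DD(y_i).$$
By \eqref{lead} it follows that $\sum\big(\delta(x_i)-x_i\t1\big)\t[y_i]=0$. Since $P$ is the kernel of $z\mapsto\delta(z)-z\t1$, this means that $\lambda(x)\in P\t G_r$.

Conversely, let $p\in P$ and $y\in\HH_r$. As $\DD(p\g y)=d(p)\g\DD(y)$, formulas \eqref{cocycle} and \eqref{lead} give
$$\delta(p\g y)=(p\g y_{(1)})\t y_{(2)}\equiv p\t y\pmod{\HH\t\HH_{r-1}}.$$
So $p\g y\in\HH_{r+1}$ and $\lambda(p\g y)=p\t[y]$. Therefore $\lambda$ induces an isomorphism $G_{r+1}\to P\t G_r$, whose inverse is the stated map.
\end{proof}

\begin{thm}\label{structure}
For a CTD-bialgebra $\HH$ over any field, these conditions are equivalent:

\noindent{\rm (a)} $\HH$ is connected,

\noindent{\rm (b)} $\HH\cong U_{CTD}(\Prim\HH)$ as CTD-bialgebras,

\noindent{\rm (c)} $\HH\cong T^c(\Prim\HH)$ as coalgebras.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Proposition \ref{bialg} it suffices to show that $\Phi:T^q(P)\to\HH$ is bijective. We have $\Phi(1)=1$ and $\Phi(px)=p\g\Phi(x)$. So, by Proposition \ref{division} and induction on $r$, the map $\Phi$ sends $P^{\t r}$ isomorphically onto a complement of $\HH_{r-1}$ in $\HH_r$. Hence $\Phi$ is injective, with image $\bigcup_r\HH_r$. Now $\delta(F_r\HH)\subset\HH\t F_{r-1}\HH$ for $r\geq1$, so $F_r\HH\subset\HH_r$ by induction. As $\HH$ is connected, the image is $\HH$.

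(b)$\Rightarrow$(c) is Proposition \ref{bialg} (i).

(c)$\Rightarrow$(a). A word of length $r$ lies in $F_rT^c(P)$, by induction on $r$. The isomorphism preserves $1$, which is the only group-like element of $T^c(P)$, so it preserves the filtration $F_r$.
\end{proof}

Since $\Prim T^c(R)=R$, we obtain the following.

\begin{cor}
Over any field, $T^q$ and $\mathrm{Prim}$ are inverse equivalences between commutative algebras and connected CTD-bialgebras.\qed
\end{cor}

\subsection{Remark}\label{remstructure}
A proof by projection constructs an idempotent, typically an alternating sum of iterated products of iterated coproducts. It then shows that the image is primitive, evaluates the idempotent on products, and establishes a formula recovering an element from the projections of its iterated coproducts, cf.~for instance \cite[Section 2]{BR}. Proposition \ref{division} replaces these four steps by one use of coassociativity and one use of the compatibility relation for $\g$.

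Its ingredients have a history. Induction along the coradical filtration is classical; for a version with iterated coproducts see \cite[Lemma 3]{F}, and for its use in rigidity theorems see \cite{BD}. The formula for $\delta(p\g y)$ says that $y\mapsto p\g y$ is a $1$-cocycle in the sense of \cite{CK}. The augmentation ideal, with $\g$ and $\delta$, is a Hopf module over $\HH$, and Proposition \ref{division} is a graded form, in this special case, of the fundamental theorem of Hopf modules \cite{LS}. In the Zinbiel setting Keilthy \cite{Ke} uses the same module and comodule structures, together with a filtration argument, on a coalgebra which is assumed to be cofree.

\subsection{Remark}
The last section of \cite{Lod} concerns a separate noncommutative variant, which plays no role in the results above and is not treated here.

\end{document}
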